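\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mdim}{\overline{\dim}_{\mathrm{M}}}
\newcommand{\Ch}{\widetilde{C}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Why does large dimension guarantee a given angle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the answers of Harangi, Keleti, Kiss, Maga,
M\'ath\'e, Mattila and Strenner to two questions:

(1) What dimension forces a compact subset of $\R^n$ to contain the
angle $\al$?

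(2) What dimension, independent of $n$, forces an angle close to $\al$?

For (1) we use no slicing theorem, only Frostman's lemma and the
Cauchy--Schwarz inequality. For (2) we use no measure theory. Sorting the
points of a set by the directions in which they see the other points
settles the angles $0$, $90^\circ$ and $180^\circ$ at once, and turns
$60^\circ$ and $120^\circ$ into the same problem, which a short induction
solves.
\end{abstract}

\maketitle

\section{Introduction}

Whether a large set must contain a prescribed pattern depends both on the
pattern and on the meaning of ``large''. A planar set of positive area
contains a similar copy of every triangle, but Maga \cite{maga} showed that
a compact planar set of dimension $2$ need not. Harangi, Keleti, Kiss, Maga,
M\'ath\'e, Mattila and Strenner \cite{source} proved that large dimension
does suffice if only one angle of the triangle is prescribed. Our aim is to
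prove their main results in a simpler way.

\begin{notation}
We write $\dim$ for Hausdorff dimension, $\mdim$ for upper Minkowski
dimension, and $\angle(u,v)$ for the angle between two nonzero vectors.
Angles without a degree sign are in radians. A \emph{chord} of a set is a
vector $y-x$, where $x$ and $y$ are distinct points of the set. We call the
angles $0$, $60^\circ$, $90^\circ$, $120^\circ$, $180^\circ$ \emph{special}.
\end{notation}

\begin{defin}[\cite{source}]
A set \emph{contains the angle} $\al\in[0,180^\circ]$ if
$\angle(y-x,z-x)=\al$ for three distinct points $x,y,z$ of the set.
Let $C(n,\al)$ be the supremum of $\dim K$ over the compact sets
$K\subset\R^n$ not containing $\al$. Let $\Ch(\al,\de)$ be the supremum of
$\dim A$ over all $n$ and all sets $A\subset\R^n$ containing no angle from
$(\al-\de,\al+\de)$.
\end{defin}

The main results of \cite{source} are the following three theorems. The
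first concerns $C(n,\al)$.

\begin{thm}\label{thm:exact}
Let $n\ge2$.
\begin{enumerate}[\upshape(i)]
\item $C(n,\al)\le n-1$ for every $\al$, with equality if $n=2$ or
$\al\in\{0,180^\circ\}$.
\item $C(n,90^\circ)\le\lceil n/2\rceil$.
\end{enumerate}
\end{thm}

The other two show that $\Ch(\al,\de)$ is finite for all $\de>0$ exactly
when $\al$ is special.

\begin{thm}\label{thm:example}
For each $\eps>0$ there is $c_\eps>0$ such that every $\R^n$, $n\ge2$,
contains a compact set $K$, self-similar under homotheties, with
$\dim K\ge c_\eps\log n$ and with every angle of $K$ less than $\eps$ away
from a special angle.
\end{thm}

\begin{thm}\label{thm:approx}
Let $\de>0$ and let $A\subset\R^n$ be any set containing no angle from
$(\al-\de,\al+\de)$.
\begin{enumerate}[\upshape(i)]
\item If $\al=0$ or $180^\circ$, then $A$ is finite.
\item If $\al=90^\circ$, then $\dim A\le1$.
\item If $\al=60^\circ$ or $120^\circ$, and $\de\le1/2$, then
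$\dim A\le\frac{70}{\de}\log_2\frac1\de$.
\end{enumerate}
If $A$ is bounded, the same bounds hold for $\mdim A$.
\end{thm}

(In \cite{source} the constant in (iii) is unspecified and the smallness of
$\de$ is implicit.) Table~\ref{table:values} lists the consequences for
$\Ch$; the lower bound for $90^\circ$ comes from a segment.

\begin{table}[ht]
\caption{The function $\Ch$}\label{table:values}
\centering
\begin{tabular}{l|l|l}
$\al$ & $\Ch(\al,\de)$ & range of $\de$\\
\hline
$0,180^\circ$ & $=0$ & all\\
$90^\circ$ & $=1$ & $\de\le90^\circ$\\
$60^\circ,120^\circ$ & $\le 70\,\de^{-1}\log_2(1/\de)$ & $\de\le1/2$\\
not special & $=\infty$ & $\de<$ distance from $\al$ to the special angles
\end{tabular}
\end{table}

Further lower bounds, quoted in \cite{source} from separate papers, are
neither used nor reproved here. M\'ath\'e \cite{mathe} showed that
$C(n,90^\circ)\ge n/2$ and $C(n,\al)\ge n/8$, and Harangi \cite{harangi}
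that Theorem~\ref{thm:approx}(iii) is sharp up to logarithmic factors. Nor
do we treat the side results of \cite{source}, such as the rectangle theorem
and the transfinite construction.

We know of no earlier proofs of the three theorems simpler than the original
ones. Table~\ref{table:tools} shows what those proofs use and what replaces
it here.

\begin{table}[ht]
\caption{Ingredients of the upper bounds}\label{table:tools}
\centering
\begin{tabular}{l|p{6.3cm}|l}
angle sought & in \cite{source} & here\\
\hline
exactly $\al$ & subsets of finite Hausdorff measure, Mattila's slicing
theorem, Marstrand's theorem for half-lines & Lemma~\ref{lem:proj}\\
\hline
near $0,180^\circ$ & the Erd\H os--F\"uredi theorem &
Lemma~\ref{lem:split}\\
\hline
near $90^\circ$ & a two-scale packing lemma & Lemma~\ref{lem:split}\\
\hline
near $60^\circ$ & the packing lemma, a Ramsey bound &
Lemma~\ref{lem:cover}\\
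\hline
near $120^\circ$ & the $60^\circ$ case, subsets of finite measure, a density
theorem, nested triangles and, for $\mdim$, a blow-up theorem of Furstenberg
type & Lemmas~\ref{lem:split}, \ref{lem:cover}
\end{tabular}
\end{table}

The main new step is Lemma~\ref{lem:split}: after a finite partition of the
set, the two sides of an angle need no longer have a common vertex. Coloring
by cones of directions is the classical way to find an angle near
$180^\circ$ in a finite set; see Szekeres \cite{szekeres}, Erd\H os and
F\"uredi \cite{ef}, and the account in \cite[Proposition~1]{kz}. What we add
is that the color classes are useful for every angle.
Lemma~\ref{lem:cover} keeps the idea of \cite{source} of coloring pairs by
their distance, but runs the Ramsey recursion of Greenwood and Gleason
\cite{gg} directly on coverings.

The statement of Lemma~\ref{lem:proj} is not new. It follows from the
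slicing theory of Marstrand \cite{marstrand} and Mattila
\cite[Chapter~10]{mattila}, from which Bara\'nski, Gutman and \'Spiewak
\cite{bgs} deduce a version for sets of full measure. Our proof borrows the
elementary averaging estimate of that theory, in the tradition of Kaufman
\cite{kaufman}, and then finishes by compactness without constructing
measures on slices. The example in Section~\ref{sec:example} is that of
\cite{source}, written in coordinates.

Beyond basic measure theory and the elementary properties of $\dim$ and
$\mdim$, we quote only the energy form of Frostman's lemma
\cite[Chapter~8]{mattila}, and only in Section~\ref{sec:exact}.

\begin{thm}[Frostman]\label{thm:frostman}
If $K\subset\R^n$ is compact and $\dim K>t>0$, then $K$ carries a Borel
probability measure $\mu$ with
\[
I_t(\mu)=\iint|x-y|^{-t}\,d\mu(x)\,d\mu(y)<\infty .
\]
\end{thm}

\section{Finding an angle exactly}\label{sec:exact}

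We will show that a set missing an angle is the union of two sets, each of
which projects injectively. The next lemma says that such sets are
negligible.

Let $1\le m<n$, let $P\colon\R^n\to\R^m$ be the projection to the first $m$
coordinates, and let $W$ be its kernel. For $g$ in the orthogonal group
$O(n)$ put $P_g=P\circ g^{-1}$; its kernel is $gW$. We give $O(n)$ its Haar
probability measure $\theta$.

\begin{lemma}\label{lem:proj}
Let $\mu$ be a Borel probability measure on the closed unit ball of $\R^n$
with $I_t(\mu)<\infty$ for some $t>m$. Then, for almost every $g$, every
Borel set on which $P_g$ is injective has $\mu$-measure zero.
\end{lemma}

\begin{proof}
The segments from the origin to the unit vectors $u$ with
$\|Pu\|_\infty\le\eps$ lie in the box $[-\eps,\eps]^m\times[-1,1]^{n-m}$.
Comparing volumes, these $u$ make up a proportion at most $c\eps^m$ of the
sphere, where $c=c(n)$. For $v\ne0$ the vector $g^{-1}v/|v|$ is uniformly
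distributed on the sphere, so
\[
\theta\{g:\|P_gv\|_\infty\le1/k\}\le c\,k^{-m}|v|^{-m}
\qquad(k=1,2,\dots).
\]
Since $I_t(\mu)<\infty$, the diagonal is $\mu\times\mu$-null. By Fubini's
theorem the functions
\[
F_k(g)=k^m\iint_{\|P_g(x-y)\|_\infty\le1/k}|x-y|^{m-t}\,d\mu(x)\,d\mu(y)
\]
therefore satisfy $\int F_k\,d\theta\le c\,I_t(\mu)$. By Fatou's lemma,
$\liminf_kF_k(g)<\infty$ for almost every $g$.

Now suppose that $P_g$ is injective on a Borel set $E$ with $\mu(E)>0$. By
inner regularity we may take $E$ to be a compact subset of the unit ball.
Partition $[-1,1]^m$ into $(2k)^m$ cubes of side $1/k$, and let $E_i$ be
their preimages in $E$ under $P_g$. The inverse of $P_g|_E$ is uniformly
continuous, so $r_k=\max_i\diam E_i$ tends to $0$. By the Cauchy--Schwarz
inequality,
\[
F_k(g)\ge k^m\,r_k^{m-t}\sum_i\mu(E_i)^2
\ge 2^{-m}\,r_k^{m-t}\,\mu(E)^2\longrightarrow\infty .
\]
We have seen that this happens only for a null set of $g$.
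\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Three points forming $180^\circ$ also form the angle $0$, so for the upper
bounds we may assume $\al>0$. Choose $m$, a set $D\subset W$ and $h\in O(n)$
as follows.
\begin{enumerate}[(i)]
\item Let $m=n-1$, let $D=\{\lambda e_n:\lambda>0\}$, and let $h$ be a
rotation with $\angle(e_n,he_n)=\al$.
\item For $\al=90^\circ$, let $m=\lceil n/2\rceil$, let
$D=W\setminus\{0\}$, and let $h$ reverse the order of the coordinates. Then
$hW\perp W$, because $n-m\le m$.
\end{enumerate}
In both cases $D$ is $\sigma$-compact, $D\cup(-D)=W\setminus\{0\}$, and every
vector of $D$ makes the angle $\al$ with every vector of $hD$.

Let $K$ be compact with $\dim K>t>m$. Scale $K$ into the unit ball and take
$\mu$ from Theorem~\ref{thm:frostman}. For $g\in O(n)$ put
\[
K_g=\{x\in K:(x+gD)\cap K=\emptyset\}=K\setminus(K-gD).
\]
This is a Borel set, since $K-gD$ is $\sigma$-compact. Moreover, $P_g$ is
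injective on $K_g$: if $x\ne y$ and $P_gx=P_gy$, then $y\in x+gD$ or
$x\in y+gD$, so $x$ and $y$ are not both in $K_g$.

By Lemma~\ref{lem:proj} and the invariance of $\theta$, there is $g$ with
$\mu(K_g)=\mu(K_{gh})=0$. Take $x\in K$ outside these two sets. Then there
are $y,z\in K$ with $y-x\in gD$ and $z-x\in ghD$. Thus
$\angle(y-x,z-x)=\al$, and $y\neq z$ because $\al>0$. This proves
$C(n,\al)\le m$.

For the cases of equality, a sphere contains neither $0$ nor $180^\circ$,
and a segment contains no other angle.
\end{proof}

\section{A self-similar example}\label{sec:example}

All angles between the vectors $e_i-e_j$ $(i\ne j)$ are special, since their
cosines are $0$, $\pm\frac12$ or $\pm1$. So we only need a set of large
dimension whose chords point almost in these directions.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We may assume $\eps\le60^\circ$. Fix $\rho\in(0,1)$, depending only on
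$\eps$, with $\rho/(1-\rho)<\sin(\eps/2)$, and let
\[
K=\Big\{\sum_{k\ge0}\rho^ke_{i_k}:i_0,i_1,\ldots\in\{1,\dots,n\}\Big\}.
\]
This is the self-similar set of the homotheties $x\mapsto e_i+\rho x$. If
the digit sequences of $x$ and $y$ first differ at place $k$, then
\[
x-y=\rho^k(e_i-e_j+w),\qquad i\ne j,\qquad
|w|\le\frac{\sqrt2\,\rho}{1-\rho}<|e_i-e_j|\sin\frac\eps2 .
\]
Hence $|x-y|\ge\rho^k/2$ and $\angle(x-y,e_i-e_j)<\eps/2$. By the second
inequality, every angle of $K$ is less than $\eps$ away from a special
angle.

Put $s=\log n/\log(1/\rho)$. By the first inequality, the digits of a point
are unique, and the map $f(x)=\sum_{k\ge0}(i_k-1)n^{-k-1}$ of $K$ onto
$[0,1]$ satisfies
\[
|f(x)-f(y)|\le n^{-k}=\rho^{ks}\le(2|x-y|)^s
\]
for $x,y,k$ as above. So $\sum_l(2\diam U_l)^s\ge1$ for every countable
cover $(U_l)$ of $K$, and $\dim K\ge s$.
\end{proof}

\section{Finding an angle approximately}\label{sec:approx}

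We first free the two sides of an angle from their common vertex.

\begin{lemma}\label{lem:split}
Let $0<\de\le\al$, and suppose that $A\subset\R^n$ contains no angle from
$(\al-\de,\al+\de)$. Then $A$ is a finite union of sets $B$ such that
\begin{equation}\label{eq:chords}
|\angle(u,v)-\al|>\de/2\qquad\text{for all chords $u,v$ of $B$.}
\end{equation}
\end{lemma}

\begin{proof}
Partition $\R^n\setminus\{0\}$ into finitely many cones so that any two
vectors of one cone make an angle less than $\de/4$. The \emph{type} of a
point $x\in A$ is the set of cones that meet $A-x$. There are finitely many
types. Let $B$ consist of the points of one type, and fix $x\in B$.

Let $u=q-p$ be a chord of $B$. The cone containing $u$ belongs to the type
of $p$, which is also the type of $x$. So there is $y\in A\setminus\{x\}$
with $\angle(u,y-x)<\de/4$. In the same way a chord $v$ gives a point $z$.
If $|\angle(u,v)-\al|\le\de/2$, then $\angle(y-x,z-x)$ lies in
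$(\al-\de,\al+\de)$. This angle is positive, so $y\ne z$, and $A$ contains a
forbidden angle.
\end{proof}

For $60^\circ$ and $120^\circ$ we also need almost equilateral triangles.
For a positive integer $N$, call a triple of distinct points
\emph{$N$-regular} if its largest distance is at most $1+1/N$ times its
smallest.

\begin{lemma}\label{lem:cover}
If a bounded set $B\subset\R^n$ contains no $N$-regular triple, then
$\mdim B\le\log_2\big((3N+1)!\big)$.
\end{lemma}

\begin{proof}
Let $r>0$ and partition $(r,4r]$ into $3N$ intervals of length $r/N$. We
claim that if $S\subset B$ has diameter at most $4r$, and its distances meet
at most $k$ of the intervals, then $S$ can be covered by $(k+1)!$ closed
balls of radius $r$.

Pick $x\in S$ and use one ball centered at $x$. The remaining points of $S$
fall into at most $k$ nonempty shells $S_J=\{y\in S:|y-x|\in J\}$, where $J$
is one of the intervals. If $k=0$, we are done. Otherwise, note that no two
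points of $S_J$ have their distance in $J$, as they would form an
$N$-regular triple with $x$. So the distances of each shell meet at most
$k-1$ intervals, and by induction $1+k\cdot k!\le(k+1)!$ balls suffice.

Taking $k=3N$, we see that for every $r$ the part of $B$ in any ball of
radius $2r$ is covered by $M=(3N+1)!$ balls of radius $r$. If $B$ lies in a
ball of radius $R$, it is therefore covered by $M^j$ balls of radius
$2^{-j}R$ for every $j$. Hence $\mdim B\le\log_2M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
If one angle of a possibly degenerate triangle exceeds $180^\circ-\de$, the
other two are less than $\de$. So the case $\al=0$ follows from the case
$\al=180^\circ$. Decreasing $\de$ in (i) and (ii) if necessary, we may thus
assume $0<\de\le\al$. By Lemma~\ref{lem:split} it suffices to treat a set
$B$ satisfying \eqref{eq:chords}. In (ii) and (iii) we may assume that $B$
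is bounded and estimate $\mdim B$, because $\dim\le\mdim$ and $\dim$ is
countably stable.

(i) For any chord $u$, the chords $u$ and $-u$ make the angle $180^\circ$.
So $B$ has at most one point.

(ii) If $B$ has more than one point, fix a chord $u$. By \eqref{eq:chords},
the orthogonal projection of any chord $v$ to the line $\R u$ has length at
least $|v|\sin(\de/2)$. So this projection is bi-Lipschitz on $B$, and
$\mdim B\le1$.

(iii) Let $N=\lceil4/\de\rceil\ge8$. Suppose that $B$ contains an
$N$-regular triple, with sides $a\le b\le c$ and largest angle
$\gamma\ge60^\circ$. From $c^2=(b-a)^2+4ab\sin^2(\gamma/2)$ we get
\[
\sin\frac\gamma2\le\frac{c}{2a}\le\frac12+\frac1{2N}
\le\sin\Big(\frac\pi6+\frac1N\Big),
\]
so $\gamma\le60^\circ+2/N\le60^\circ+\de/2$. Let $u,v$ be the chords that
form $\gamma$. Then $\angle(u,v)$ is within $\de/2$ of $60^\circ$, and
$\angle(u,-v)$ is within $\de/2$ of $120^\circ$. For either value of $\al$
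this contradicts \eqref{eq:chords}. Thus Lemma~\ref{lem:cover} applies.
Since $3N+1\le14/\de\le\de^{-5}$, it gives
\[
\mdim B\le(3N+1)\log_2(3N+1)\le\frac{70}{\de}\log_2\frac1\de .\qedhere
\]
\end{proof}

\begin{rem}
For $60^\circ$ the partition is not needed, and applying
Lemma~\ref{lem:cover} to $A$ itself recovers the finer statements of
\cite{source}. A bounded set with $\mdim A>\log_2((3N+1)!)$, $N\ge2$,
contains an $N$-regular triple. By the computation above its largest angle
lies in $[60^\circ,60^\circ+2/N]$, and hence its smallest lies in
$[60^\circ-4/N,60^\circ]$. So $60^\circ$ is approximated from both sides.
\end{rem}

\begin{rem}
The proof of (ii) gives more than a dimension bound: a set that avoids a
neighborhood of $90^\circ$ is covered by finitely many Lipschitz graphs over
lines, whose number and Lipschitz constants depend only on $n$ and $\de$. In
particular, a bounded set of this kind has finite length.
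\end{rem}

\end{document}
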